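\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{times}
\usepackage{a4wide}

\def \RR {\mathbb R}
\def \ZZ {\mathbb Z}
\def \eps {\varepsilon}
\def \vphi {\varphi}
\def \vol {\text{\rm Vol}}
\def \area {\text{\rm Area}}
\def \Jac {\text{\rm Jac}\,}
\def \cE {\mathcal E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Metrically rigid discrete sets \\ in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Can a complete Riemannian manifold be recognized from the distances between the points of a discrete subset? Eilat and Klartag showed that the Euclidean plane can. We prove the same for Euclidean space of every dimension, for every Hadamard surface, for every symmetric space of negative curvature, and for the product of any Hadamard manifold with a line. In each of these spaces, if the gaps in a set shrink fast enough at infinity, then every isometric embedding of the set in a complete, connected manifold of the same dimension extends to an isometry. In $\RR^n$ a polynomial rate suffices. No assumption is made on the curvature, the volume or the topology of the target.
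\end{abstract}

\section{Introduction}

Eilat and Klartag \cite{EK} call a subset $X$ of a complete, connected Riemannian manifold {\it metrically rigid} if no other complete, connected manifold of the same dimension contains an isometric copy of $X$. Here an isometric copy is the image of a map that preserves Riemannian distances. They proved that every net in the Euclidean plane, for instance $\ZZ^2$, is metrically rigid. They asked whether the same holds in $\RR^n$, and they raised the question of metric rigidity for discrete subsets of Hadamard manifolds, that is, of complete, simply-connected manifolds of non-positive curvature.

\medskip
It is known that an $n$-dimensional manifold containing an isometric copy of a net in $\RR^n$ is diffeomorphic to $\RR^n$ \cite{EK} and has no conjugate points \cite{E}. However, we know of no published example of a metrically rigid discrete set in dimension $n \geq 3$, or in a manifold that is not flat. The purpose of this paper is to show that such sets exist in abundance. Throughout, a discrete set is one that has finitely many points in each compact set. We begin with Euclidean space.

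\begin{theorem}
Let $n \geq 2$, and let $X \subseteq \RR^n$ satisfy $\text{\rm dist}(w, X) = O(|w|^{-100 n^4})$ as $|w| \to \infty$. Then any isometric embedding of $X$ in a complete, connected, $n$-dimensional Riemannian manifold $M$ extends to an isometry from $\RR^n$ onto $M$.
\label{thm_euclid}
\end{theorem}

We have not tried to optimize the exponent. A discrete set to which the theorem applies is the radially compressed lattice
\begin{equation}
X_n = \left\{ |z|^{\kappa - 1} z \, ; \, 0 \neq z \in \ZZ^n \right\}, \qquad \text{where} \quad \kappa = \frac{1}{1 + 100 n^4}.
\label{eq_example}
\end{equation}

\begin{corollary}
The discrete subset $(X_n \times \{0\}) \cup \{ (0, \ldots, 0, 1) \}$ of $\RR^{n+1}$ admits no isometric embedding in a complete, $n$-dimensional Riemannian manifold.
\label{cor_dim}
\end{corollary}

Neither flatness nor symmetry is needed for this phenomenon. Let $H$ be a Hadamard manifold with distance function $d_H$ and base point $o$, and write $|w| = d_H(o, w)$.

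\begin{definition}
Let $\eps: [0, \infty) \to (0,1]$ be non-increasing. A non-empty set $X \subseteq H$ is $\eps$-dense at infinity if $d_H(w, X) = O(\eps(|w|))$ as $|w| \to \infty$.
\end{definition}

For any $\eps$ there are discrete sets that are $\eps$-dense at infinity: choose a sufficiently fine finite set in each shell $\{ k \leq |w| \leq k+1 \}$. Such a set may also avoid any given compact part of $H$. Our main result is the following:

\begin{theorem}
Let $H$ be a Hadamard manifold of dimension $n \geq 2$ of one of the following types:
\begin{enumerate}
\item[(i)] a Riemannian product $N \times \RR$, where $N$ is an arbitrary Hadamard manifold;
\item[(ii)] an arbitrary Hadamard surface;
\item[(iii)] a symmetric space of negative curvature.
\end{enumerate}
Then there exists a function $\eps$ with the following property: If $X \subseteq H$ is $\eps$-dense at infinity, then any isometric embedding of $X$ in a complete, connected, $n$-dimensional Riemannian manifold $M$ extends to an isometry from $H$ onto $M$. In particular, $H$ contains metrically rigid discrete sets.
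\label{thm_main}
\end{theorem}

The curvature of $H$ in (i) and (ii) need not be bounded. All three cases are deduced from one statement, which is valid in every Hadamard manifold. We write $\pi: SM \to M$ for the unit tangent bundle and $\mu$ for its Liouville measure. We use $\pi$ for the projection of $SH$ as well, and $\mu_H$ for the Liouville measure on $SH$.

\begin{theorem}
For any Hadamard manifold $H$ of dimension $n \geq 2$ there exists a function $\eps$ with the following property. Suppose that a set which is $\eps$-dense at infinity in $H$ embeds isometrically in a complete, connected, $n$-dimensional Riemannian manifold $M$. Then all geodesics in $M$ are minimizing, and there exists a continuous, proper map $\vphi: SM \to SH$ that commutes with the geodesic flows and satisfies $\vphi_* \mu = \mu_H$.
\label{thm_flow}
\end{theorem}

Two things are not proved here. Our sets become dense at infinity, so we do not settle the question of \cite{EK} about $\ZZ^n$ or other nets, and for $n = 2$ Theorem \ref{thm_euclid} is weaker than the result of \cite{EK}. Also, for a general Hadamard manifold of dimension $n \geq 3$ we obtain only Theorem \ref{thm_flow}, and not an isometry.

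\medskip
Theorem \ref{thm_main} is related to the boundary rigidity problem of Michel \cite{M}, on which see Pestov and Uhlmann \cite{PU}, Burago and Ivanov \cite{BI} and Stefanov, Uhlmann and Vasy \cite{SUV}. It does not follow from these works. A discrete set determines the boundary distances of a large ball only up to an error. The function $\eps$ is chosen before $M$ is known, so this error may be huge in comparison with the scale on which $M$ is curved. Thus stability estimates that assume bounds on the metric are of no use. Ivanov's stability theorem for Euclidean domains \cite{Iv1} assumes no such bounds, but it requires either $C^1$-closeness of the boundary distance functions or information on the volume.

\medskip
Controlling the volume is indeed the main difficulty. In the plane, Eilat and Klartag do this by means of the Crofton formula, and then apply a theorem of Bangert and Emmerich \cite{BE}. Their argument uses the fact that a planar region is bounded by curves, whose lengths are read off from distances. Our replacement, the identity $\vphi_* \mu = \mu_H$, is proved in Section \ref{sec_liouville}. We mollify the distance from a point of a {\it fixed} compact subset of $M$ to a point on a huge sphere of $H$. A certain determinant of mixed derivatives of this function is a Jacobian in each of its two variables, just as in the formula for the volume in terms of boundary distances (see, e.g., Ivanov \cite{Iv2}). After mollification this determinant may change sign, but we can still compute its integral in two ways by degree theory. The geometry of $M$ enters the error terms only through the fixed compact set, and the errors disappear as the radius of the sphere grows.

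\medskip
Sections \ref{sec_min} and \ref{sec_match} construct the map $\vphi$. The use of odd maps in Section \ref{sec_min} follows \cite{EK}, and the use of geodesic simplices follows Eilat \cite{E}. In Sections \ref{sec_product}, \ref{sec_surface} and \ref{sec_symm} we adapt three rigidity arguments from the compact setting: those of Croke and Kleiner \cite{CK1, CK2}, of Otal \cite{Ot} and Croke \cite{Cr}, and of Besson, Courtois and Gallot \cite{BCG}.

\medskip
All manifolds are $C^\infty$-smooth. Geodesics have unit speed unless stated otherwise, and $\gamma_u$ is the geodesic with initial velocity $u$. We write $B(r)$ for the closed ball of radius $r$ about $o$ in $H$. The letter $C$ denotes constants that may depend on $H, X, M$ and on compact sets or test functions that have been fixed, but never on a parameter that is sent to infinity. For comparison geometry we refer to \cite{BH}.

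\section{Minimizing geodesics}
\label{sec_min}

Let us first specify $\eps$. Fix a non-decreasing function $\Lambda$, depending only on $(H, o)$, such that
\begin{equation}
\Lambda(r) \geq \max \{ 2 + r, \ \vol(B(r)), \ \area(\partial B(r)) \},
\label{eq_Lambda}
\end{equation}
and such that requirements ($\Lambda$1)--($\Lambda$3) of Section \ref{sec_liouville} hold. These requirements concern only the geometry of $H$. They are met by any function that is large enough, and for $H = \RR^n$ they are met by $\Lambda(r) = C_n (2+r)^n$. Set
\begin{equation}
a = 100 n^3 \qquad \text{and} \qquad \eps(r) = \Lambda(16 r)^{-a}.
\label{eq_eps}
\end{equation}
Thus Theorem \ref{thm_euclid} will follow from Theorem \ref{thm_main}(i).

\medskip
From now on $X \subseteq H$ is $\eps$-dense at infinity, so that $d_H(w, X) \leq C \eps(|w|)$ for all $w \in H$. We are given an isometric embedding of $X$ in a complete, connected, $n$-dimensional manifold $M$ with distance function $d$, and we regard $X$ as a subset of both $H$ and $M$. The following standard lemma says that a corner can be cut.

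\begin{lemma}
For any compact $K \subseteq M$ there exists $C_K$ with the following property. Let $x \in K$, let $y, y' \in M$ be at distance at least one from $x$, and let $u, u' \in S_x M$ be the initial velocities of minimizing segments from $x$ to $y$ and to $y'$. Then
$$ |u + u'|^2 \leq C_K \left[ d(y, x) + d(x, y') - d(y, y') \right]. $$
\label{lem_corner}
\end{lemma}

\begin{proof}
Fix $0 < s < 1$ such that $2s$ is less than the injectivity radius on the unit neighborhood of $K$. Put $b = \gamma_u(s)$, $b' = \gamma_{u'}(s)$ and $e(\cdot) = d(b, \cdot) + d(\cdot, b') - d(b, b') \geq 0$. By the triangle inequality, $e(x)$ is at most the expression in square brackets. The function $e$ is smooth in the ball of radius $s/2$ about $x$, its Hessian is bounded there by a constant $A \geq 4/s$ depending only on $K$, and $\nabla e(x) = -(u + u')$. Evaluating $e$ at $\exp_x((u+u')/A)$ gives $0 \leq e(x) - |u+u'|^2/(2A)$.
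\end{proof}

A point is a {\it pole} if all geodesic rays emanating from it are minimizing. The exponential map at a pole is a diffeomorphism.

\begin{proposition}
Every point of $M$ is a pole. Thus all geodesics in $M$ are minimizing, $M$ is diffeomorphic to $\RR^n$, and $d$ is smooth off the diagonal.
\label{prop_poles}
\end{proposition}

\begin{proof}
Fix $p \in X$. For large $T$ and for $\theta \in S_p H$, choose a point $q(\theta) \in X$ within distance $\eta$ of $\exp_p(T\theta) \in H$, where $\eta = \eta(T) \to 0$ as $T \to \infty$. Cover $S_p H$ by finitely many open sets such that
\begin{equation}
d(q(\theta), q(\theta')) \leq 3 \eta
\label{eq_near}
\end{equation}
whenever $\theta, \theta'$ lie in the same set. Pick a point $\theta_i$ in each set, and a subordinate partition of unity $(\chi_i)$.

\medskip
Let $\xi(\theta) \in S_p M$ be the initial velocity of a minimizing segment from $p$ to $q(\theta)$ in $M$. When (\ref{eq_near}) holds,
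$$ d(q(\theta'), p) + d(p, q(-\theta)) - d(q(\theta'), q(-\theta)) \leq 7 \eta, $$
and Lemma \ref{lem_corner} yields $|\xi(\theta') + \xi(-\theta)| \leq C \sqrt{\eta}$. This applies in particular to $\theta' = \theta$, so also $|\xi(\theta') - \xi(\theta)| \leq C \sqrt{\eta}$. Hence the normalization $\bar{\xi}(\theta)$ of the vector $\sum_i \chi_i(\theta) \xi(\theta_i)$ is a continuous map from $S_p H$ to $S_p M$ with $|\bar{\xi} - \xi| \leq C \sqrt{\eta}$. It is uniformly close to an odd map, so it has odd degree by Borsuk's theorem, and it is onto. Therefore any $u \in S_p M$ is within $C \sqrt{\eta}$ of the initial velocity of a minimizing segment of length at least $T - \eta$. Letting $T \to \infty$ we see that $p$ is a pole. Thus all points of $X$ are poles, and $M$ is diffeomorphic to $\RR^n$.

\medskip
Now let $x \in M$ be arbitrary, and let $K$ be a closed ball containing $p$ and $x$. For $y \in K$ write $\xi(y, \theta) \in S_y M$ for the direction from $y$ to the pole $q(\theta)$. It is continuous in $y$. Extend the segment from $q(\theta)$ to $y$ by one unit, to a point $y'$. The extended segment is minimizing, so under (\ref{eq_near}),
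$$ d(y', y) + d(y, q(\theta')) - d(y', q(\theta')) \leq 6 \eta. $$
By Lemma \ref{lem_corner} we have $|\xi(y, \theta') - \xi(y, \theta)| \leq C \sqrt{\eta}$. The same partition of unity now produces maps $\bar{\xi}(y, \cdot): S_p H \to S_y M$ that depend continuously on $y \in K$. Their degree is odd for $y = p$, hence also for $y = x$. We conclude as before that $x$ is a pole.
\end{proof}

\begin{proposition}
There exists a continuous, proper map $j$ from $H$ onto $M$ such that for any $w \in H$ there is $p \in X$ with
\begin{equation}
d_H(w, p) + d(j(w), p) \leq C \eps(|w|/2).
\label{eq_j}
\end{equation}
\label{prop_j}
\end{proposition}

\begin{proof}
Triangulate $H$ so finely that the diameter of each simplex is at most $\eps(|w|)$ for all points $w$ of that simplex, and order the vertices. Send each vertex $v$ to a point of $X$ within distance $C \eps(|v|)$ of it. Extend the map by induction on the skeleta: in each simplex, map the segments from the last vertex to the opposite face onto geodesic segments of constant speed in $M$. By Proposition \ref{prop_poles} the resulting map $j$ is continuous. If the images of the vertices of a $k$-simplex are within distance $D$ of each other, then by induction the image of the simplex is within distance $kD$ of the image of its last vertex. This proves (\ref{eq_j}), which implies that $j$ is proper.

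\medskip
We keep the notation of the previous proof. The point $j(\exp_p(T\theta))$ is within $o(1)$ of $q(\theta)$ as $T \to \infty$, uniformly in $\theta$. By Lemma \ref{lem_corner}, applied to this point and to $q(-\theta)$, its direction from $p$ is within $o(1)$ of $\bar{\xi}(\theta)$. In normal coordinates at $p$, the sphere $\theta \mapsto j(\exp_p(T\theta))$ therefore winds an odd number of times around each point at distance less than $T - 1$ from $p$. Hence $j$ is onto.
\end{proof}

\section{Matching geodesics at infinity}
\label{sec_match}

For a $1$-Lipschitz function $f: H \to \RR$ define
$$ \hat{f}(x) = \inf_{p \in X} \left[ f(p) + d(p, x) \right] \qquad \qquad (x \in M). $$
This is a $1$-Lipschitz function on $M$ that agrees with $f$ on $X$. Write $\rho$ for the function obtained in this way from $f(w) = |w|$. Then
\begin{equation}
d(x, y) \leq \rho(x) + \rho(y) \qquad \qquad \text{for all} \ x, y \in M,
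\label{eq_rho}
\end{equation}
so $\rho$ is proper. Set
\begin{equation}
\sigma(r) = C_0 \, \eps(r/4)^{1/8} = C_0 \, \Lambda(4r)^{-a/8},
\label{eq_sigma}
\end{equation}
where the constant $C_0$ will be determined in the next proof.

\begin{definition}
Points $x \in M$ and $w \in H$ are matched if $d(x, p) + d_H(w, p) \leq \sigma(\rho(x))$ for some $p \in X$.
\end{definition}

If $x$ is matched with $w$ and $x'$ is matched with $w'$, then for any $1$-Lipschitz $f$,
\begin{equation}
|d(x, x') - d_H(w, w')| \leq \sigma(\rho(x)) + \sigma(\rho(x')) \qquad \text{and} \qquad |\hat{f}(x) - f(w)| \leq \sigma(\rho(x)).
\label{eq_matched}
\end{equation}
In particular $\big| \rho(x) - |w| \big| \leq \sigma(\rho(x)) \leq \sigma(0)$.

\begin{proposition}
If $C_0$ is large enough, then $j(w)$ is matched with $w$ for all $w \in H$, and there exists a continuous, proper map $\vphi: SM \to SH$ with the following properties:
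\begin{enumerate}
\item[(i)] It commutes with the geodesic flows, and $\vphi(-u) = -\vphi(u)$.
\item[(ii)] For any $u \in SM$, the point $\pi u$ is matched with $\pi \vphi(u)$.
\end{enumerate}
\label{prop_phi}
\end{proposition}

\begin{proof}
By (\ref{eq_j}) we have $\big| \rho(j(w)) - |w| \big| \leq C$. Hence the right-hand side of (\ref{eq_j}) may be replaced by $C \eps(\rho(j(w))/3)$. This proves the first assertion.

\medskip
Let $u \in SM$ and $r = \rho(\pi u)$. For each $t$ choose $z_t \in H$ with $j(z_t) = \gamma_u(t)$. Since $\gamma_u$ is minimizing,
\begin{equation}
\big| d_H(z_s, z_t) - |s - t| \big| \leq e_s + e_t, \qquad \text{where} \quad e_t = C \eps(\rho(\gamma_u(t))/3).
\label{eq_zt}
\end{equation}
Here $e_0 = C \eps(r/3)$, and by (\ref{eq_rho}) we have $e_t \leq C \eps(|t|/4)$ when $|t| \geq 4r$. For $k \geq 0$ let $\ell_k = 2^k (4r + 4)$, and let $c_k: [-\ell_k, \ell_k] \to H$ be the geodesic of constant speed from $z_{-\ell_k}$ to $z_{\ell_k}$. For $t = (2\lambda - 1) \ell_k$ with $0 \leq \lambda \leq 1$, non-positive curvature gives
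$$ d_H(z_t, c_k(t))^2 \leq (1 - \lambda) \, d_H(z_t, z_{-\ell_k})^2 + \lambda \, d_H(z_t, z_{\ell_k})^2 - \lambda(1 - \lambda) \, d_H(z_{-\ell_k}, z_{\ell_k})^2. $$
When we substitute (\ref{eq_zt}) the terms of order $\ell_k^2$ cancel, and we get
\begin{equation}
d_H(z_t, c_k(t))^2 \leq C \ell_k \, (e_t + e_{\ell_k} + e_{-\ell_k}) \qquad \qquad (|t| \leq \ell_k).
\label{eq_cat}
\end{equation}
Apply this to $c_{k+1}$ at $t = \pm \ell_k$. By the convexity of $d_H$, and since $\eps(s) \leq (2+s)^{-4}$,
$$ d_H(c_k(t), c_{k+1}(t)) \leq C \sqrt{\ell_k \, \eps(\ell_k/4)} \leq \frac{C}{\ell_k} \, \eps(\ell_k/4)^{1/8} \qquad \qquad (|t| \leq \ell_k). $$
These bounds are summable, so $c_k$ converges to a complete geodesic $c$ in $H$. It has unit speed by (\ref{eq_zt}). Using (\ref{eq_cat}) again, first with $k = t = 0$ and then with $\ell_{k-1} \leq |t| \leq \ell_k$, we obtain
\begin{equation}
d_H(z_0, c(0)) \leq C \eps(r/3)^{1/8} \qquad \text{and} \qquad \lim_{|t| \to \infty} d_H(z_t, c(t)) = 0.
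\label{eq_asympt}
\end{equation}
Define $\vphi(u) = \dot{c}(0)$. By convexity, the second condition in (\ref{eq_asympt}) determines $c$ uniquely. This condition does not depend on the choice of the points $z_t$, and it is preserved by shifts and by reversal of time. This proves (i). The constants above do not depend on $u$, so the first condition in (\ref{eq_asympt}) yields (ii) when $C_0$ is large.

\medskip
Suppose that $u_k \to u$. By (i), (ii) and (\ref{eq_matched}), for $s = \pm t$ with $t > r + 1$,
$$ \limsup_{k \to \infty} d_H(\gamma_{\vphi(u_k)}(s), \gamma_{\vphi(u)}(s)) \leq 2 \sigma(t - r - 1). $$
By convexity the same bound holds for all $|s| \leq t$. Letting $t \to \infty$ shows that $\vphi$ is continuous. It is proper by (ii).
\end{proof}

The next lemma will be used at the end of Sections \ref{sec_surface} and \ref{sec_symm}.

\begin{lemma}
Let $\Psi: M \to H$ be a $1$-Lipschitz map such that $d_H(\Psi(\pi u), \pi \vphi(u)) \to 0$ as $u \to \infty$ in $SM$. Then $\Psi$ is an isometry onto $H$, and $\Psi(p) = p$ for all $p \in X$.
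\label{lem_finish}
\end{lemma}

\begin{proof}
For any geodesic $\gamma$ in $M$ we have $d_H(\Psi(\gamma(-T)), \Psi(\gamma(T))) = 2T - o(1)$ as $T \to \infty$. As $\Psi$ is $1$-Lipschitz, it must preserve distances along $\gamma$, and hence it preserves all distances. Its image is closed by completeness and open by invariance of domain, so it is onto. For $p \in X$, as $x \to \infty$,
$$ d_H(\Psi(p), \Psi(x)) = d(p, x) = d_H(p, \Psi(x)) + o(1). $$
Letting $\Psi(x)$ run along a ray that starts at $\Psi(p)$ and passes through $p$, we get $\Psi(p) = p$.
\end{proof}

\section{The Liouville measure}
\label{sec_liouville}

In this section we complete the proof of Theorem \ref{thm_flow} by showing that $\vphi_* \mu = \mu_H$. Orient $M$, $H$ and the sphere $\Sigma = S_o H \subset \RR^n$. For a smooth function $U(x, \theta)$, where $\theta \in \Sigma$ and $x$ varies in $M$ or in $H$, define
$$ J_U = \det \left( \nabla U, \, \partial_1 \nabla U, \ldots, \partial_{n-1} \nabla U \right). $$
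Here $\nabla$ is the gradient in $x$, and $\partial_1, \ldots, \partial_{n-1}$ are the derivatives along a positive orthonormal basis of $T_\theta \Sigma$. Since mixed derivatives commute, this determinant has two meanings:
\begin{enumerate}
\item[(J1)] For fixed $x$, where $\nabla U \neq 0$, it is $(-1)^n |\nabla U|^n$ times the Jacobian of $\theta \mapsto -\nabla U / |\nabla U|$.
\item[(J2)] For fixed $\theta$, it is the Jacobian of the map $x \mapsto (U, \partial_\theta U) \in \RR \times T_\theta \Sigma$.
\end{enumerate}

Let $T \geq 4$ be an integer. For $\theta \in \Sigma$ and for $w \in H$ with $|w| < T$, set
$$ z(\theta) = \exp_o(T\theta) \qquad \text{and} \qquad P(w, \theta) = d_H(w, z(\theta)). $$
The ball $B(T)$ is strictly convex, so $\theta \mapsto -\nabla P(w, \theta)$ is a diffeomorphism from $\Sigma$ onto $S_w H$. By (J1), the determinant $J_P$ has a constant sign, and for $\psi \in C_c(SH)$ supported over the interior of $B(T)$,
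\begin{equation}
\int_{SH} \psi \, d\mu_H = \int_\Sigma \int_H \psi(-\nabla P) \, |J_P| \, dw \, d\theta.
\label{eq_muH}
\end{equation}
Let $\cE = \{ (\theta, t, y) \, ; \, \theta \in \Sigma, \, t \in \RR, \, y \in T_\theta \Sigma \} \subset \RR^{2n+1}$ and consider the map
$$ E(w, \theta) = (\theta, P(w, \theta), \partial_\theta P(w, \theta)) \in \cE. $$
It records the endpoint $z(\theta)$, the length, and the tangential part of the final velocity of the segment from $w$ to $z(\theta)$. The final velocity points outwards, so these data determine $w$. Hence $E$ is injective, and by (J2) it is a diffeomorphism onto an open subset of $\cE$. On this subset define a map $V$ into $SH$ by $V \circ E = -\nabla P$.

\medskip
We can now list the remaining requirements on $\Lambda$. Let $w \in B(T/2)$, $\theta \in \Sigma$, $v = -\nabla P(w, \theta)$ and $t = P(w, \theta)$. We require that for all such $w, \theta$ and all integers $T \geq 4$:
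\begin{enumerate}
\item[($\Lambda$1)] For $s \in \{ -T, t-1 \}$ and $\theta' \in \Sigma$, we have $|s + d_H(\gamma_v(s), z(\theta')) - P(w, \theta')| \leq \Lambda(T) |\theta' - \theta|^2$.
\item[($\Lambda$2)] The $C^2$-norm of $P(w, \cdot)$ on $\Sigma$ is at most $\Lambda(T)$.
\item[($\Lambda$3)] The map $V$ is defined and $\Lambda(T)$-Lipschitz on the $1/\Lambda(T)$-neighborhood of $E(B(T/2) \times \Sigma)$ in $\cE$, where $SH$ carries the Sasaki metric.
\end{enumerate}
The two functions of $\theta'$ compared in ($\Lambda$1) are smooth near $\theta$ and agree to first order there, by the first variation formula. Thus, by compactness, all three requirements hold when $\Lambda(T)$ is large enough. In $\RR^n$ we have $P = |T\theta - w|$, the inverse of $E$ is given by $w = T\theta - t \big( y/T + \sqrt{1 - |y|^2/T^2} \, \theta \big)$, and $|y| \leq T/2$ for $w \in B(T/2)$. One reads off that any $\Lambda(T) \geq C_n T^2$ will do.

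\medskip
Fix a smooth function $\psi \geq 0$ on $SH$, supported over some ball $B(R)$. Fix a closed geodesic ball $K \subset M$ whose interior contains $\{ \rho \leq R + 3\sigma(0) + 2 \}$. Then $\psi \circ \vphi$ is supported over $K$. We keep $\psi$ and $K$ fixed and let $T \to \infty$. Abbreviate
$$ \Lambda = \Lambda(T) \qquad \text{and} \qquad \delta = \sqrt{\sigma(T/2)} \leq C \Lambda^{-a/16}. $$
For $u \in SM$ with $\pi u \in K$, let $Z(u) \in \Sigma$ be the point for which the ray with initial velocity $\vphi(u)$ leaves $B(T)$ at $z(Z(u))$. For large $T$ we have $\pi \vphi(u) \in B(T/2)$, and $Z$ is continuous. Finally, put
$$ f(x, \theta) = d(x, j(z(\theta))) \qquad \qquad (x \in K, \ \theta \in \Sigma). $$
This function is smooth in $x$, but it is only known to be continuous in $\theta$.

\begin{lemma}
Let $T$ be large, $x \in K$, $u \in S_x M$, $w = \pi \vphi(u)$ and $\theta = Z(u)$. If $|\theta' - \theta| \leq \delta$, then
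$$ |f(x, \theta') - P(w, \theta')| \leq C \Lambda \delta^2 \qquad \text{and} \qquad |\nabla f(x, \theta') + u| \leq C \Lambda \delta. $$
Moreover, $Z$ maps $S_x M$ onto $\Sigma$.
\label{lem_sandwich}
\end{lemma}

\begin{proof}
Let $t = P(w, \theta)$ and $y = j(z(\theta'))$. For $s \in \{ -T, t-1 \}$ the point $\gamma_u(s)$ is matched with $\gamma_{\vphi(u)}(s)$, and $y$ is matched with $z(\theta')$. For large $T$, the function $\rho$ exceeds $T/2$ at $\gamma_u(s)$ and at $y$. By (\ref{eq_matched}) and ($\Lambda$1),
$$ |s + d(\gamma_u(s), y) - P(w, \theta')| \leq C \Lambda \delta^2 \qquad \qquad \text{for} \ s \in \{ -T, t-1 \}. $$
The triangle inequality gives
$$ -T + d(\gamma_u(-T), y) \leq d(x, y) \leq t - 1 + d(\gamma_u(t-1), y). $$
The first estimate follows. It also follows that $d(\gamma_u(-T), x) + d(x, y) - d(\gamma_u(-T), y) \leq C \Lambda \delta^2$. The directions from $x$ to $\gamma_u(-T)$ and to $y$ are $-u$ and $-\nabla f(x, \theta')$, so Lemma \ref{lem_corner} yields the second estimate. Taking $\theta' = \theta$, we see that the continuous map $u \mapsto -\nabla f(x, Z(u))$ of $S_x M$ is close to the identity. Hence the restriction of $Z$ to $S_x M$ has degree $\pm 1$, and it is onto.
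\end{proof}

Let $k(\theta, \theta')$ be a smooth bump function of $|\theta - \theta'|^2/\delta^2$, supported in $\{ |\theta - \theta'| \leq \delta \}$ and normalized so that $\int_\Sigma k(\theta, \theta') d\theta' = 1$. Then $\int_\Sigma |\partial_\theta^i k| \, d\theta' \leq C \delta^{-i}$ for $i = 1, 2$. Define
$$ U(x, \theta) = \int_\Sigma f(x, \theta') \, k(\theta, \theta') \, d\theta' \qquad \qquad (x \in K, \ \theta \in \Sigma). $$

\begin{lemma}
For large $T$, the following smooth maps are well-defined on $K \times \Sigma$:
$$ \xi = -\nabla U / |\nabla U| \in SM \qquad \text{and} \qquad W = V(\theta, U, \partial_\theta U) \in SH. $$
They are $C\Lambda^2$-Lipschitz in $\theta$, and $\big| |\nabla U| - 1 \big| \leq C \Lambda \delta$. For $x \in K$ and $u \in S_x M$,
\begin{equation}
|\xi(x, Z(u)) - u| \leq C \Lambda \delta \qquad \text{and} \qquad \text{\rm dist}(W(x, Z(u)), \vphi(u)) \leq C \Lambda^2 \delta.
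\label{eq_close}
\end{equation}
\label{lem_mollify}
\end{lemma}

\begin{proof}
By Lemma \ref{lem_sandwich}, any point of $K \times \Sigma$ has the form $(x, \theta)$ with $\theta = Z(u)$ and $u \in S_x M$. Let $w = \pi \vphi(u)$. On the support of $k(\theta, \cdot)$ we have $\nabla f = -u + O(\Lambda \delta)$. Since $\int \partial_\theta k \, d\theta' = 0$, it follows that at $(x, \theta)$,
$$ |\nabla U + u| \leq C \Lambda \delta \qquad \text{and} \qquad |\partial_\theta \nabla U| \leq C \Lambda. $$
This proves the assertions about $\xi$ and $|\nabla U|$.

\medskip
On the same support we have $f(x, \cdot) = P(w, \cdot) + O(\Lambda \delta^2)$. Convolution with $k$ commutes with rotations. Hence, by ($\Lambda$2), the convolution of $P(w, \cdot)$ with $k$ has $C^2$-norm at most $C \Lambda$, and it differs from $P(w, \cdot)$ by at most $C \Lambda \delta$ in the $C^1$-norm. The error term contributes at most $C \Lambda \delta^{2-i}$ to the derivatives of order $i$. Therefore, at $(x, \theta)$,
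$$ |(\theta, U, \partial_\theta U) - E(w, \theta)| \leq C \Lambda \delta \qquad \text{and} \qquad |\partial_\theta U| + |\partial_\theta^2 U| \leq C \Lambda. $$
For large $T$ we have $C \Lambda \delta < 1/\Lambda$. Since $V(E(w, \theta)) = \vphi(u)$, the assertions about $W$ follow from ($\Lambda$3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_flow}]
In view of Propositions \ref{prop_poles} and \ref{prop_phi}, it remains to show that $\int \psi \circ \vphi \, d\mu = \int \psi \, d\mu_H$. We compute in two ways the integral
$$ I_T = \int_K \int_\Sigma \psi(W(x, \theta)) \, J_U(x, \theta) \, d\theta \, dx. $$

First fix $x$. By (J1) and Lemma \ref{lem_mollify}, the determinant $J_U$ differs from $(-1)^n \Jac \xi(x, \cdot)$ by at most $C \Lambda^{2n-1} \delta$. Apply Proposition \ref{prop_jacobian} from the appendix to the maps $\xi(x, \cdot)$ and $Z$ and to the function $g = \psi(W(x, \cdot))$, with $m = n-1$, $L = C\Lambda^2$ and $\eta = C \Lambda \delta$. Together with (\ref{eq_close}), it gives
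$$ \int_\Sigma \psi(W) J_U \, d\theta = \pm \int_{S_x M} \psi(\vphi(u)) \, du + O \left( \Lambda^{2n+2} (\Lambda \delta)^{1/(n(n-1))} \right), $$
uniformly in $x \in K$. The sign is $(-1)^n \deg \xi(x, \cdot)$, which does not depend on $x$ since $K$ is connected. The error tends to zero because $\delta \leq C \Lambda^{-a/16}$ and $a = 100 n^3$. Thus
\begin{equation}
\lim_{T \to \infty} |I_T| = \int_{SM} \psi \circ \vphi \, d\mu.
\label{eq_first}
\end{equation}

Next fix $\theta$, and consider the smooth map $G: K \to H$ given by $G(x) = \pi W(x, \theta)$. By the definition of $V$ we have $E(G(x), \theta) = (\theta, U, \partial_\theta U)$ and $W(x, \theta) = -\nabla P(G(x), \theta)$. By (J2) and the chain rule, $J_U(x, \theta) = J_P(G(x), \theta) \cdot \Jac G(x)$. Hence
\begin{equation}
\int_K \psi(W) J_U \, dx = \int_{B(R)} \psi(-\nabla P(w, \theta)) \, J_P(w, \theta) \, \deg(G, K, w) \, dw.
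\label{eq_degree}
\end{equation}
We claim that for $w \in B(R)$ the degree in (\ref{eq_degree}) equals the degree of the proper map $j$, and that the latter is $\pm 1$. Since $Z$ is onto, (\ref{eq_close}) shows that for large $T$ the point $G(x)$ is within distance one of a point matched with $x$. By (\ref{eq_matched}),
$$ d_H(G(j(w')), w') \leq 2 \sigma(0) + 1 \qquad \qquad \text{whenever} \ j(w') \in K. $$
If $j(w') \in \partial K$, then $|w'| > R + 2\sigma(0) + 2$. In particular $G(\partial K)$ avoids $B(R)$, since $j$ is onto. Let $\Omega$ be the preimage under $j$ of the interior of $K$, a bounded open set containing $B(R)$. The geodesic homotopy from $G \circ j$ to the identity keeps $\partial \Omega$ away from $B(R)$. Therefore, for $w \in B(R)$,
$$ 1 = \deg(G \circ j, \Omega, w) = \deg(j) \cdot \deg(G, K, w), $$
and the claim follows. We now integrate (\ref{eq_degree}) over $\theta$. Since $J_P$ has a constant sign, (\ref{eq_muH}) shows that $|I_T| = \int \psi \, d\mu_H$ for all large $T$. Comparison with (\ref{eq_first}) completes the proof.
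\end{proof}

The following consequence will allow us to cut off integrals over $SM$ at no cost. For $R > 0$ define $\chi_R(s) = \min \{ 1, \max \{ 0, R + 1 - s \} \}$.

\begin{corollary}
As $R \to \infty$,
$$ \sigma(R/2) \cdot \vol \{ \rho \leq 3R/2 \} \longrightarrow 0 \qquad \text{and} \qquad \int_{SM} \big| \chi_R(\rho(\pi u)) - \chi_R(|\pi \vphi(u)|) \big| \, d\mu(u) \longrightarrow 0. $$
\label{cor_cutoff}
\end{corollary}

\begin{proof}
For large $R$, the map $\vphi$ sends vectors over $\{ \rho \leq 3R/2 \}$ to vectors over $B(2R)$. Hence $\vol \{ \rho \leq 3R/2 \} \leq \Lambda(2R)$, and the first limit follows from (\ref{eq_sigma}). By (\ref{eq_matched}), the integrand in the second limit is at most $\sigma(\rho(\pi u))$, and it vanishes unless $|\rho(\pi u) - R| \leq \sigma(0) + 1$. So the second limit follows from the first.
\end{proof}

\section{A Euclidean factor}
\label{sec_product}

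Assume that $H = N \times \RR$, and let $\zeta: H \to \RR$ be the second coordinate. Following Croke and Kleiner \cite{CK1, CK2}, we compare the mean square of the vertical speed of geodesics in the two manifolds. For $u \in SM$ put $c(u) = d\zeta(\vphi(u))$. This continuous function is constant along geodesics.

\begin{proposition}
For any $u \in SM$ and $t \in \RR$ we have $\hat{\zeta}(\gamma_u(t)) = \hat{\zeta}(\pi u) + c(u) \, t$.
\label{prop_affine}
\end{proposition}

\begin{proof}
Set $\beta(u) = \hat{\zeta}(\pi u) - \zeta(\pi \vphi(u))$, so that $|\beta(u)| \leq \sigma(\rho(\pi u))$ by (\ref{eq_matched}). The function $\beta$ is Lipschitz along the geodesic flow, with derivative $\dot{\beta} = d\hat{\zeta}(u) - c(u)$ almost everywhere. Thus
$$ \dot{\beta}^2 = d\hat{\zeta}(u)^2 - c^2 - 2 c \dot{\beta}. $$
Multiply by $\chi = \chi_R(\rho(\pi u))$ and integrate over $SM$. The average of $d\hat{\zeta}(u)^2$ over $S_x M$ is $|\nabla \hat{\zeta}(x)|^2/n \leq 1/n$. In the last term we integrate by parts along the flow, which preserves $\mu$ and $c$. This gives
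\begin{equation}
\int \chi \dot{\beta}^2 \, d\mu \leq \int \chi \left( \frac{1}{n} - c^2 \right) d\mu + 2 \int c \beta \dot{\chi} \, d\mu.
\label{eq_energy}
\end{equation}
We have $|\dot{\chi}| \leq 1$, and $\dot{\chi}$ is supported where $R \leq \rho \leq R + 1$. So the last integral tends to zero as $R \to \infty$, by Corollary \ref{cor_cutoff}. By the same corollary and Theorem \ref{thm_flow}, the first integral on the right-hand side of (\ref{eq_energy}) differs by $o(1)$ from
$$ \int_{SH} \chi_R(|\pi v|) \left( \frac{1}{n} - d\zeta(v)^2 \right) d\mu_H(v) = 0. $$
Hence $\dot{\beta} = 0$ almost everywhere. The desired identity therefore holds along almost every geodesic, and by continuity along all of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(i) and of Theorem \ref{thm_euclid}]
Let $x$ be a point at which the Lipschitz function $\hat{\zeta}$ is differentiable. By Proposition \ref{prop_affine} the function $\hat{\zeta} \circ \exp_x$ is affine on $T_x M$. Hence $\hat{\zeta}$ is smooth, and its Hessian vanishes. The supremum of $c$ is one, since $\vphi_* \mu = \mu_H$. So $\nabla \hat{\zeta}$ is a parallel unit vector field, and its flow gives an isometric splitting $M = N' \times \RR$ whose second coordinate is $\hat{\zeta}$. The factor $N'$ is complete and connected.

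\medskip
Recall that $\hat{\zeta} = \zeta$ on $X$. Thus a point $(y, s) \in X \subseteq N \times \RR$ is embedded as a point of the form $(y', s) \in N' \times \RR$. By the Pythagorean theorem, $y \mapsto y'$ is a well-defined, distance-preserving map from the projection of $X$ to $N$ into $N'$. This projection is dense in $N$, because $d_H((y,s), X) \to 0$ as $s \to \infty$ for each $y \in N$. The map therefore extends to a distance-preserving map from $N$ to $N'$. Its image is closed and, by invariance of domain, open. Its product with the identity of $\RR$ is the required isometry.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_dim}]
The map $z \mapsto w = |z|^{\kappa - 1} z$ has derivative of norm $|z|^{\kappa - 1} = |w|^{-100 n^4}$, so Theorem \ref{thm_euclid} applies to the set (\ref{eq_example}). An embedding as in the corollary has its image in one connected component. It would thus produce a point $y \in \RR^n$ with $|y - p|^2 = |p|^2 + 1$ for all $p \in X_n$. Since $X_n$ lies in no affine hyperplane, this forces both $y = 0$ and $|y| = 1$, which is absurd.
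\end{proof}

\section{Surfaces}
\label{sec_surface}

In this section $n = 2$. We use Otal's method of averaging the angle between the images of two crossing geodesics \cite{Ot}; see also Croke \cite{Cr}. Write $\bar{\vphi}$ for the map that $\vphi$ induces on oriented, unparametrized geodesics. On an oriented surface, $u_\theta$ denotes the rotation of the vector $u$ by the angle $\theta$.

\begin{lemma}
The surface $M$ can be oriented so that for any $u \in SM$ and $0 < \theta < \pi$, the geodesics determined by $\vphi(u)$ and $\vphi(u_\theta)$ cross at a single point, at an oriented angle $\Theta(u, \theta) \in (0, \pi)$.
\label{lem_cross}
\end{lemma}

\begin{proof}
For $x \in M$ consider the continuous map that sends $u \in S_x M$ to the forward endpoint of $\gamma_{\vphi(u)}$ on the ideal circle of $H$. Suppose that $u, u' \in S_x M$ have the same image. Then there is a Busemann function $b$ on $H$ that increases at unit speed along both $\gamma_{\vphi(u)}$ and $\gamma_{\vphi(u')}$. We may assume that $b(\pi \vphi(u')) \geq b(\pi \vphi(u))$. By (\ref{eq_matched}), as $T \to \infty$,
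$$ d(\gamma_u(-T), \gamma_{u'}(T)) \geq b(\gamma_{\vphi(u')}(T)) - b(\gamma_{\vphi(u)}(-T)) - o(1) \geq 2T - o(1). $$
Lemma \ref{lem_corner} shows that $u = u'$. Our map is therefore a homeomorphism of circles. It depends continuously on $x$, so we can orient $M$ in such a way that it preserves the orientation for all $x$. Since $\vphi(-u) = -\vphi(u)$, the endpoints of the two geodesics in the statement are the images of $u, u_\theta, -u, -u_\theta$. These are four distinct points in this cyclic order, and the lemma follows.
\end{proof}

The function $\Theta$ is continuous. Define a measure on $SM \times (0, \pi)$ by $d\lambda = \sin \theta \, d\theta \, d\mu$, and define $\lambda_H$ on $SH \times (0, \pi)$ in the same way. Let $\omega(\theta) = -\log \sin \theta$, a non-negative, strictly convex function on $(0, \pi)$, and set
$$ D(u, \theta) = \omega(\Theta) - \omega(\theta) - \omega'(\theta) (\Theta - \theta) \geq 0, \qquad \text{where} \quad \Theta = \Theta(u, \theta). $$

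\begin{lemma}
For any $x \in M$,
$$ \int_{S_x M} \int_0^\pi D \sin \theta \, d\theta \, du \leq \int_{S_x M} \int_0^\pi \left[ \omega(\Theta) - \omega(\theta) \right] \sin \theta \, d\theta \, du. $$
\label{lem_otal}
\end{lemma}

\begin{proof}
Let $\theta_1, \theta_2 > 0$ with $\theta_1 + \theta_2 < \pi$. Consider the three numbers $\Theta(u, \theta_1)$, $\Theta(u_{\theta_1}, \theta_2)$ and $\pi - \Theta(u, \theta_1 + \theta_2)$. If the geodesics determined by $\vphi(u)$, $\vphi(u_{\theta_1})$ and $\vphi(u_{\theta_1 + \theta_2})$ are concurrent, then their sum is $\pi$. Otherwise they are the interior angles of the triangle bounded by these geodesics, and their sum is at most $\pi$. Moreover, $\Theta(u, \theta) + \Theta(u_\theta, \pi - \theta) = \pi$. Hence $F(\theta) = \int_{S_x M} [\Theta(u, \theta) - \theta] \, du$ satisfies
$$ F(\theta_1) + F(\theta_2) \leq F(\theta_1 + \theta_2) \qquad \text{and} \qquad F(\pi - \theta) = -F(\theta). $$
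Let $A(s) = \int_0^s F$. Integrating the first relation over $\theta_1 + \theta_2 = s$ gives $2A(s) \leq s A'(s)$, so $A(s)/s^2$ is non-decreasing. The second relation gives $A(\pi) = 0$. Thus $A \leq 0$. The left-hand side of the desired inequality minus its right-hand side equals
$$ \int_0^\pi F(\theta) \cos \theta \, d\theta = \int_0^\pi A(\theta) \sin \theta \, d\theta \leq 0. \qedhere $$
\end{proof}

Recall two facts from integral geometry \cite{S}, which hold in both $M$ and $H$. The Liouville measure is the product of arclength with a measure $\bar{\mu}$ on the space of oriented geodesics. The geodesics that cross a given geodesic $\gamma$ at the point $\gamma(t)$ at an angle $\theta \in (0, \pi)$ carry the $\bar{\mu}$-measure $\sin \theta \, d\theta \, dt$. Consequently, the map $(u, \theta) \mapsto (\gamma_u, \gamma_{u_\theta})$ identifies $\lambda$ with the restriction of $\bar{\mu} \otimes \bar{\mu}$ to the positively crossing pairs. By Theorem \ref{thm_flow}, the map $\bar{\vphi}$ is measure-preserving. In view of Lemma \ref{lem_cross}, we conclude that
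\begin{equation}
\text{the push-forward of $\lambda$ under $\bar{\vphi} \times \bar{\vphi}$ is at most $\lambda_H$.}
\label{eq_push}
\end{equation}

\begin{proposition}
For all $u \in SM$ and $0 < \theta < \pi$ we have $\Theta(u, \theta) = \theta$.
\label{prop_angle}
\end{proposition}

\begin{proof}
Given $(u, \theta)$, write $x = \pi u$ and let $w^* \in H$ be the crossing point from Lemma \ref{lem_cross}. The points $\pi \vphi(u)$ and $\pi \vphi(u_\theta)$ are both matched with $x$, so they are within $2\sigma(\rho(x))$ of each other. By the law of cosines in non-positive curvature,
\begin{equation}
d_H(\pi \vphi(u), w^*) \leq \frac{2 \sigma(\rho(x))}{\sin \Theta}, \qquad \text{and hence} \qquad \big| \rho(x) - |w^*| \big| \leq \frac{3 \sigma(\rho(x))}{\sin \Theta}.
\label{eq_displace}
\end{equation}
We claim that
\begin{equation}
\lim_{R \to \infty} \int \big| \chi_R(\rho(x)) - \chi_R(|w^*|) \big| \, \omega(\Theta) \, d\lambda = 0.
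\label{eq_claim}
\end{equation}
Call $(u, \theta)$ good if $\sin \Theta \geq \sqrt{\sigma(\rho(x))}$, and bad otherwise. For a good pair, (\ref{eq_displace}) shows that the difference of the cutoffs vanishes unless $|\rho(x) - R| \leq 4$. For large $R$, in that case the difference is at most $3\sqrt{\sigma(R/2)}$ and $w^* \in B(2R)$. By (\ref{eq_push}), the good pairs contribute at most $C \sqrt{\sigma(R/2)} \, \Lambda(2R)$, which tends to zero.

\medskip
The integrand in (\ref{eq_claim}) tends to zero pointwise. By dominated convergence, it thus suffices to show that $\omega(\Theta)$ is integrable over the bad pairs. Consider the bad pairs with $k \leq \rho(x) < k+1$. For such a pair, both image geodesics meet the ball $B(r)$ with $r = k + 1 + \sigma(0)$, and
$$ \omega(\Theta) \leq C (\sin \Theta)^{-1/4} \leq C \sigma(k)^{1/8} (\sin \Theta)^{-1/2}. $$
By (\ref{eq_push}), we need to bound the $\lambda_H$-integral of $(\sin \Theta)^{-1/2}$ over the pairs of geodesics meeting $B(r)$. Parametrize the first geodesic $\ell$ so that $\ell(0)$ is its nearest point to $o$. Then $|\ell(t)| \geq |t|$. By comparison, any geodesic through $\ell(t)$ that meets $B(r)$ makes with the radial line an angle whose sine is at most $r/|t|$. Hence the angle $\Theta$ of a crossing at $\ell(t)$ is within $C r/|t|$ of $0$ or of $\pi$. The integral over the second geodesic is therefore at most
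$$ \int \!\! \int (\sin \Theta)^{1/2} \, d\Theta \, dt \leq C \int_{\RR} \min \{ 1, r/|t| \}^{3/2} \, dt \leq C r. $$
By the Crofton formula, the geodesics meeting $B(r)$ have measure at most $2\Lambda(r)$. So the integral of $\omega(\Theta)$ over all bad pairs is at most $C \sum_k \sigma(k)^{1/8} \Lambda(k + 1 + \sigma(0))^2$. This is finite by (\ref{eq_Lambda}) and (\ref{eq_sigma}), and (\ref{eq_claim}) is proven.

\medskip
Put $c = \int_0^\pi \omega(\theta) \sin \theta \, d\theta$. By (\ref{eq_claim}) and (\ref{eq_push}), and then by Corollary \ref{cor_cutoff},
$$ \int \chi_R(\rho(x)) \, \omega(\Theta) \, d\lambda \leq c \int_{SH} \chi_R(|\pi v|) \, d\mu_H + o(1) = \int \chi_R(\rho(x)) \, \omega(\theta) \, d\lambda + o(1). $$
Lemma \ref{lem_otal} now shows that $\int \chi_R(\rho(x)) D \, d\lambda \to 0$. Hence the continuous function $D \geq 0$ vanishes, and $\Theta = \theta$ by the strict convexity of $\omega$.
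\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(ii)]
Fix $u \in SM$, and abbreviate $\gamma = \gamma_u$ and $\ell = \gamma_{\vphi(u)}$. For $t \in \RR$ and $0 < \theta < \pi$, let $\eta_t$ be the geodesic crossing $\gamma$ at $\gamma(t)$ at the angle $\theta$. By Proposition \ref{prop_angle}, the geodesic $\bar{\vphi}(\eta_t)$ crosses $\ell$ at the same angle, at some point $\ell(\tau_\theta(t))$. The function $\tau_\theta(t)$ is continuous in $(t, \theta)$, and by (\ref{eq_displace}),
\begin{equation}
\lim_{t \to \pm \infty} \left[ \tau_\theta(t) - t \right] = 0.
\label{eq_tau}
\end{equation}
Let $I \subset \RR$ and $J \subset (0, \pi)$ be open intervals. Since $\bar{\vphi}$ is measure-preserving,
$$ \int_J |\tau_\theta^{-1}(I)| \sin \theta \, d\theta \leq |I| \int_J \sin \theta \, d\theta, $$
where $|\cdot|$ is Lebesgue measure. By Fatou's lemma $|\tau_\theta^{-1}(I)|$ is lower semi-continuous in $\theta$. Hence
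\begin{equation}
|\tau_\theta^{-1}(I)| \leq |I| \qquad \qquad \text{for all} \ \theta \ \text{and all open intervals} \ I.
\label{eq_expand}
\end{equation}

We claim that $\tau_\theta$ is injective. Suppose that $\tau_\theta(t_1) = \tau_\theta(t_2)$ with $t_1 < t_2$. Then $\eta_{t_1}$ and $\eta_{t_2}$ have the same image $\ell'$. By (\ref{eq_matched}), after a shift of the parameter, $d(\eta_{t_1}(s), \eta_{t_2}(s)) \to 0$ as $s \to \pm \infty$. Let $t_1 < t < t_2$. The geodesics $\bar{\vphi}(\eta_t)$ and $\ell'$ cross $\ell$ at the same angle, so they are equal or disjoint, since two angles of a triangle in $H$ cannot add up to $\pi$. By Lemma \ref{lem_cross}, the geodesic $\eta_t$ meets neither $\eta_{t_1}$ nor $\eta_{t_2}$, and therefore it separates them. Consequently the distance from $\eta_{t_1}(s)$ to $\eta_t$ tends to zero as $s \to \pm \infty$. By (\ref{eq_matched}), so does the distance from $\ell'(s)$ to $\bar{\vphi}(\eta_t)$. The latter is a convex function of $s$, so it vanishes. Thus $\tau_\theta$ is constant on $[t_1, t_2]$, in contradiction to (\ref{eq_expand}).

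\medskip
By (\ref{eq_tau}) the injective function $\tau_\theta$ is increasing, and then (\ref{eq_expand}) says that $\tau_\theta(t) - t$ is non-decreasing. Using (\ref{eq_tau}) again, we get $\tau_\theta(t) = t$. This means that the geodesics determined by $\vphi(u)$ and $\vphi(u_\theta)$ cross at the point $\pi \vphi(u)$. The same statement for the pair $(u_\theta, \pi - \theta)$ shows that they cross at $\pi \vphi(u_\theta)$. Hence $\pi \circ \vphi$ is constant on each fiber of $SM$, and it defines a map $\Psi: M \to H$. Since $\vphi$ commutes with the geodesic flows, $\Psi$ is $1$-Lipschitz. Lemma \ref{lem_finish} completes the proof.
\end{proof}

\section{Symmetric spaces of negative curvature}
\label{sec_symm}

Let $H$ be a symmetric space of negative curvature. By the previous section we may assume that $n \geq 3$. For a point $\xi$ of the ideal boundary, let $b_\xi$ be the Busemann function that vanishes at $o$ and decreases towards $\xi$. Its Laplacian is a constant $h > 0$. Write $d\xi$ for the visual probability measure at $o$, so that the visual measure at $w \in H$ is $e^{-h b_\xi(w)} d\xi$. The {\it barycenter} of a probability measure $\nu$ without atoms on the ideal boundary is the unique critical point of the strictly convex, proper function $\int b_\xi \, d\nu(\xi)$. The barycenter of the visual measure at $w$ is $w$.

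\medskip
We quote the following inequality of Besson, Courtois and Gallot \cite[Appendix B]{BCG}. For the Cayley hyperbolic plane its proof was completed by Ruan \cite{R}.

\begin{theorem}[Besson, Courtois and Gallot]
Let $H$ be as above, with $n \geq 3$. For a probability measure $\nu$ without atoms on the ideal boundary, consider at a point of $H$ the quadratic forms
$$ A = \int db_\xi \otimes db_\xi \, d\nu(\xi) \qquad \text{and} \qquad Q = \int \nabla^2 b_\xi \, d\nu(\xi). $$
Then $\sqrt{\det A} \leq (\sqrt{n}/h)^n \det Q$, and equality implies that $A = \text{\rm Id}/n$.
\label{thm_BCG}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm_main}(iii)]
For $x \in M$ let $\nu_x$ be the probability measure proportional to $e^{-h \hat{b}_\xi(x)} d\xi$, and let $\Psi(x) \in H$ be its barycenter. The density of $\nu_{x'}$ with respect to $\nu_x$ is $1 + O(d(x, x'))$, and $Q$ is positive definite, so $\Psi$ is locally Lipschitz. Suppose that $x$ is matched with $w$. By (\ref{eq_matched}), the density of $\nu_x$ with respect to the visual measure at $w$ is $1 + O(\sigma(\rho(x)))$, and it is bounded below by a positive constant. Thus $\int b_\xi \, d\nu_x$ has gradient $O(\sigma(\rho(x)))$ at $w$. By the homogeneity of $H$, its Hessian is uniformly positive in the unit ball about $w$. It follows that
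\begin{equation}
d_H(\Psi(x), w) \leq C \sigma(\rho(x))
\label{eq_bary}
\end{equation}
when $\rho(x)$ is large, and hence for all $x$ after $C$ is increased.

\medskip
For almost every $x$, the map $\Psi$ and almost all of the functions $\hat{b}_\xi$ are differentiable at $x$. At such a point we differentiate the identity $\int db_\xi|_{\Psi(x)} \, e^{-h \hat{b}_\xi(x)} d\xi = 0$ and obtain
\begin{equation}
Q(d\Psi(u), v) = h \int db_\xi(v) \, d\hat{b}_\xi(u) \, d\nu_x(\xi) \qquad \qquad (u \in T_x M, \ v \in T_{\Psi(x)} H).
\label{eq_diff}
\end{equation}
The form $A' = \int d\hat{b}_\xi \otimes d\hat{b}_\xi \, d\nu_x$ has trace at most one, so $\det A' \leq n^{-n}$. By (\ref{eq_diff}), the Cauchy-Schwarz inequality and Theorem \ref{thm_BCG},
$$ |\Jac \Psi| \leq \frac{h^n \sqrt{\det A} \sqrt{\det A'}}{\det Q} \leq 1. $$
If $|\Jac \Psi| = 1$, then both $A$ and $A'$ equal $\text{Id}/n$ and $\det Q = (h/n)^n$. Since $Q$ has trace $h$, this forces $Q = (h/n) \, \text{Id}$. Then (\ref{eq_diff}) shows that $\| d\Psi \| \leq 1$.

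\medskip
By (\ref{eq_bary}), the map $\Psi \circ j$ is at a bounded distance from the identity of $H$, so $\Psi$ is onto. Using (\ref{eq_bary}) again, for large $r$ the image of $\{ \rho \leq r \}$ contains the ball $B(r - C\sigma(r))$. On the other hand, Theorem \ref{thm_flow} and (\ref{eq_matched}) imply that $\vol \{ \rho \leq r \} \leq \vol(B(r + \sigma(r/2)))$. By the area formula and (\ref{eq_Lambda}),
$$ \int_{\{ \rho \leq r \}} \left( 1 - |\Jac \Psi| \right) \leq C \sigma(r/2) \, \Lambda(2r) \xrightarrow{r \to \infty} 0. $$
Hence $|\Jac \Psi| = 1$ almost everywhere, and so $\Psi$ is $1$-Lipschitz. In view of (\ref{eq_bary}), Lemma \ref{lem_finish} applies.
\end{proof}

\section{Appendix: Jacobians of almost invertible maps}

The Jacobian of a smooth map that is uniformly close to a homeomorphism may change sign and be very large. The following proposition shows that the change of variables formula nevertheless holds approximately, provided that the uniform error is small in comparison with a negative power of the Lipschitz constant. Its proof rests on the integrability of the Brouwer degree; for related estimates on H\"older maps see Olbermann \cite{Ol}.

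\begin{proposition}
Let $\Sigma$ and $\Sigma'$ be oriented Euclidean unit spheres of dimension $m \geq 1$, and let $L \geq 1$ and $0 < \eta \leq 1$. Suppose that $\xi: \Sigma \to \Sigma'$ is smooth and $L$-Lipschitz, that $Z: \Sigma' \to \Sigma$ is continuous, and that
$$ |\xi(Z(u)) - u| \leq \eta \qquad \qquad \text{for all} \ u \in \Sigma'. $$
Then $\deg \xi = \pm 1$, and for any $L$-Lipschitz function $g: \Sigma \to [-L, L]$,
$$ \left| \int_\Sigma g \cdot \Jac \xi - \deg \xi \cdot \int_{\Sigma'} g \circ Z \right| \leq C_m \, L^{m+2} \, \eta^{1/(m(m+1))}. $$
\label{prop_jacobian}
\end{proposition}

\begin{proof}
In this proof $C$ depends only on $m$. The map $\xi \circ Z$ is homotopic to the identity. Hence $\deg \xi = \deg Z = \pm 1$, and $Z$ is onto. Let $s = \eta^{1/(m(m+1))}$. By projecting a grid from the boundary of a cube, we partition $\Sigma$ into at most $C s^{-m}$ cells of diameter at most $Cs$. Replacing $g$ on each cell by one of its values there changes both integrals by at most $C L^{m+1} s$. Since $s^{-m} \eta^{1/m} = s$, it suffices to prove that for each cell $Q$,
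\begin{equation}
\left| \int_Q \Jac \xi - \deg \xi \cdot \vol(Z^{-1}(Q)) \right| \leq C L^{m+1} \eta^{1/m}.
\label{eq_cell}
\end{equation}
The integral in (\ref{eq_cell}) equals $\int_{\Sigma'} D$, where $D(u) = \deg(\xi, Q, u)$. Let $N$ be the set of points of $\Sigma'$ within distance $3\eta$ of $\xi(\partial Q)$. The boundary $\partial Q$ is covered by $C (L/\eta)^{m-1}$ balls of radius $\eta/L$, so
\begin{equation}
\vol(N) \leq C L^{m-1} \eta.
\label{eq_N}
\end{equation}

Let $u \notin N$, and let $\Delta = \{ u' \in \Sigma' \, ; \, |u' - u| \leq \eta \}$. The set $Z(\Delta)$ is connected, and $\xi$ maps it to within $2\eta$ of $u$. So it does not meet $\partial Q$, and it lies on the same side of $\partial Q$ as $Z(u)$. Moreover, $Z(\Delta)$ contains $\xi^{-1}(u)$. Indeed, any point of $\xi^{-1}(u)$ has the form $Z(u')$, and then $|u' - u| = |u' - \xi(Z(u'))| \leq \eta$. Therefore $D(u) = \deg \xi$ if $Z(u) \in Q$, and $D(u) = 0$ otherwise. The left-hand side of (\ref{eq_cell}) is thus at most $\int_N (|D| + 1)$.

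\medskip
We have $\int_{\Sigma'} |D| \leq \int_Q |\Jac \xi| \leq C L^m$. For any smooth $(m-1)$-form $\alpha$ on $\Sigma'$, Stokes' theorem gives
$$ \left| \int_{\Sigma'} D \, d\alpha \right| = \left| \int_{\partial Q} \xi^* \alpha \right| \leq C L^{m-1} \sup |\alpha|. $$
Hence $D$ has total variation at most $C L^{m-1}$. By the Sobolev inequality for functions of bounded variation, its norm in $L^{m/(m-1)}(\Sigma')$ is at most $C L^m$, where for $m = 1$ we mean the $L^\infty$-norm. H\"older's inequality and (\ref{eq_N}) now give
$$ \int_N (|D| + 1) \leq C L^m \, \vol(N)^{1/m} \leq C L^{m+1} \eta^{1/m}, $$
which proves (\ref{eq_cell}).
\end{proof}

\end{document}
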